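\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Level algebras, four generators, and strict unimodality]
{Level algebras, four generators,\\ and strict unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of the theorem of Cook and Nagel that level Artinian
    monomial almost complete intersections in three variables have peaked strictly
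    unimodal Hilbert functions.  The proof reads the sign of the second difference
    of the Hilbert function from a count of generators and syzygies.  It needs no
    Lefschetz property, no determinants, and no computation with exponents.  As a
    result, it applies over any field to every level Artinian almost complete
    intersection in three variables, monomial or not.
\end{abstract}

\maketitle

%
%
\section{Introduction} \label{sec:introduction}

Let $K$ be a field, and let $A = R/I$ be a nonzero graded Artinian quotient of
$R = K[x,y,z]$.  Write $h(d) = \dim_K [A]_d$ for its Hilbert function and $e$ for
the last degree in which $h$ is nonzero.  The algebra $A$ is \emph{level} if its
socle lies entirely in degree $e$, and it is an \emph{almost complete intersection}
if $I$ has four minimal generators.  The function $h$ is \emph{peaked strictly
unimodal} if there are integers $0 \leq s \leq s' \leq e$ such that
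\begin{equation} \label{e:unimodal}
    h(0) < \cdots < h(s) = \cdots = h(s') > \cdots > h(e).
\end{equation}

A common route to this shape is the weak Lefschetz property, that is, the existence
of a linear form whose multiplication map has maximal rank in each degree.  By a
result of Ahn and Shin (\cite{AS}, Theorem~3.6), a level algebra with this property
satisfies~(\ref{e:unimodal}).  However, the property can fail for level monomial
almost complete intersections (see~\cite{BK} and~\cite{MMN}).

Answering part of a question from~\cite{MMN}, Cook and Nagel proved that all of
these algebras satisfy~(\ref{e:unimodal}) anyway (\cite{CN}, Theorem~5.3).  They
divide the ideals according to the exponents of their generators.  For one group the
weak Lefschetz property is known from~\cite{MMN}.  For two extremal families they
establish it by evaluating determinants that count lozenge tilings.  For the
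remaining ideals they estimate the first difference of $h$ in sixteen cases.

Larger classes have been studied since.  Level monomial algebras in three variables
of types two and three are treated in~\cite{BMMNZ} and by Boyle~\cite{Bo},
respectively.  Closest to our approach is the work of Ragusa and Zappal\`a
(\cite{RZ}, Theorem~2.8), who show that the Hilbert function of any Artinian almost
complete intersection in three variables increases strictly and then decreases
weakly.  They link $I$ to a Gorenstein ideal and compare first and second
differences, using the structure of Gorenstein ideals of codimension three and the
weak Lefschetz property of complete intersections.  Their statement does not include
the strict decrease in~(\ref{e:unimodal}), which can fail if $A$ is not level.

In this note we prove the theorem of Cook and Nagel without any of these results.
Beyond textbook facts on free resolutions, we use only that two forms have a single
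minimal syzygy, and that after the third generator of $I$ at most one more can
appear.  In Section~\ref{sec:formula} we recall how generators and syzygies determine
the second difference of $h$.  In Section~\ref{sec:unimodal} we
deduce~(\ref{e:unimodal}) for \emph{all} level Artinian almost complete intersections
in three variables, and this completes the proof.  Last, in Section~\ref{sec:peaks}
we recover the additional information on the peaks that is obtained in~\cite{CN}.

%
%
\section{A counting formula} \label{sec:formula}

We keep the notation of the introduction and put no restriction on $K$.  For
$d \in \ZZ$, set $\Delta h(d) = h(d) - h(d-1)$ and
$\Delta^2 h(d) = \Delta h(d) - \Delta h(d-1)$.  By Hilbert's syzygy theorem, the
minimal graded free resolution of $A$ has the form
\begin{equation} \label{e:resolution}
    0 \rightarrow F_3 \rightarrow F_2 \rightarrow F_1 \rightarrow R
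      \rightarrow A \rightarrow 0.
\end{equation}

\begin{notation} \label{n:counts}
    Let $a(d)$ and $b(d)$ be the numbers of basis elements of degree at most $d$ in
    $F_1$ and $F_2$, respectively.  Thus $a(d)$ counts the minimal generators of $I$
    up to degree $d$, and $b(d)$ counts their minimal syzygies up to degree $d$.
    Both functions are nondecreasing.
\end{notation}

The following formula is standard.

\begin{proposition} \label{p:formula}
    If $A$ is level, then
    \begin{equation} \label{e:formula}
        \Delta^2 h(d) = 1 - a(d) + b(d) \qquad (0 \leq d \leq e+2).
    \end{equation}
\end{proposition}
\begin{proof}
    The Hilbert series of $R(-j)$ is $q^j/(1-q)^3$, so the second difference of its
    Hilbert function is $1$ in degrees $d \geq j$ and $0$ otherwise.  Take the
    alternating sum along Resolution~(\ref{e:resolution}).  In degree $d \geq 0$,
    the modules $R$, $F_1$, and $F_2$ contribute $1$, $-a(d)$, and $b(d)$.  The
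    Koszul complex on $x,y,z$ gives
    $F_3 \otimes_R K \cong \Tor_3^R(A,K) \cong (\Soc A)(-3)$.  As $A$ is level,
    $F_3$ is generated in degree $e+3$ and contributes nothing for $d \leq e+2$.
\end{proof}

%
%
\section{Four generators force strict unimodality} \label{sec:unimodal}

The key observation is that $\Delta^2 h$ takes no positive value between two
negative ones.

\begin{lemma} \label{l:signs}
    Suppose $A$ is level and $I$ has at most four minimal generators.  Let
    $0 \leq i < j < k \leq e+2$.  If $\Delta^2 h(i) < 0$ and $\Delta^2 h(k) < 0$,
    then $\Delta^2 h(j) \leq 0$.
\end{lemma}
\begin{proof}
    Since $\Delta^2 h(i) < 0$, Equation~(\ref{e:formula}) gives
    $a(j) \geq a(i) \geq 2$.

    Assume $a(j) = 2$.  A syzygy of degree at most $j$ can involve only the two
    generators $f_1, f_2$ of degree at most $j$.  By unique factorization, it is a
    multiple of $(f_2/g, -f_1/g)$, where $g = \gcd(f_1,f_2)$.  Hence $b(j) \leq 1$,
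    and so $\Delta^2 h(j) \leq 1 - 2 + 1 = 0$.

    Assume $a(j) \geq 3$.  Then $a(j) \geq a(k) - 1$ because $a(k) \leq 4$.
    Together with $b(j) \leq b(k)$, this gives
    $\Delta^2 h(j) \leq \Delta^2 h(k) + 1 \leq 0$.
\end{proof}

We pass from $\Delta^2 h$ to $\Delta h$ by a discrete form of the classical argument
behind Rolle's theorem and Descartes' rule of signs.

\begin{theorem} \label{t:main}
    Let $I \subsetneq R = K[x,y,z]$ be an ideal generated by at most four forms such
    that $R/I$ is Artinian and level.  Then the Hilbert function of $R/I$ is peaked
    strictly unimodal.
\end{theorem}
\begin{proof}
    We have $\Delta h(0) = 1$ and $\Delta h(e+1) = -h(e) < 0$, so $\Delta^2 h$ is
    negative in some degree of $[1,e+1]$.  Let $i$ be the first such degree and $k$
    the last.  Then $\Delta^2 h \leq 0$ on $[i,k]$ by Lemma~\ref{l:signs}, while
    $\Delta^2 h \geq 0$ on the rest of $[1,e+1]$.  Therefore $\Delta h$ is
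    \begin{enumerate}
        \item nondecreasing on $[0,i-1]$, and so at least $\Delta h(0) > 0$ there;
        \item nonincreasing on $[i-1,k]$; and
        \item nondecreasing on $[k,e+1]$, and so at most $\Delta h(e+1) < 0$ there.
    \end{enumerate}
    Thus on $[0,e+1]$ the function $\Delta h$ is first positive, then zero on a
    possibly empty interval, and then negative.  This is~(\ref{e:unimodal}).
\end{proof}

Taking the four forms to be monomials, we obtain the theorem of Cook and Nagel.

\begin{corollary}[\cite{CN}, Theorem~5.3] \label{c:monomial}
    Over any field, the Hilbert function of a level Artinian monomial almost
    complete intersection in three variables is peaked strictly unimodal.
\end{corollary}

\begin{remark} \label{r:hypotheses}
    Neither levelness nor the bound on the number of generators can be dropped from
    Theorem~\ref{t:main}.  The ideal $(x^5, y^2, z^2, xy)$ has four generators, but
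    its quotient, which is not level, has Hilbert function $(1,3,3,2,2,1)$.  On the
    other hand, there are level monomial algebras in three variables whose Hilbert
    functions are not even unimodal (see~\cite{BMMNZ}).
\end{remark}

%
%
\section{Two peaks} \label{sec:peaks}

For the ideals to which it applies, the case analysis in~\cite{CN} also locates the
peaks.  This is not needed for Corollary~\ref{c:monomial}, but it follows quickly
from the same formula.  The equality $h(s) = h(s+1)$ below goes back to Lemma~7.1
in~\cite{MMN}.

\begin{corollary}[\cite{CN}, Lemma~5.2] \label{c:peaks}
    Suppose $1 \leq \al \leq \be \leq \ga < 2(\al+\be)$ and $\al+\be+\ga = 3m$ for
    an integer $m$.  Let $t > m$ and
    \[
        I = (x^{\al+t}, y^{\be+t}, z^{\ga+t}, x^\al y^\be z^\ga).
    \]
    Then the Hilbert function of $R/I$ is peaked strictly unimodal and attains its
    maximum exactly in degrees $s = 2m+t-2$ and $s+1$.
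\end{corollary}
\begin{proof}
    The socle of $R/I$ is spanned by $x^{\al-1} y^{\be+t-1} z^{\ga+t-1}$ and the two
    analogous monomials.  Hence $R/I$ is level with $e = 3m+2t-3 \geq s$.  So
    Theorem~\ref{t:main} applies, and Equation~(\ref{e:formula}) holds up to degree
    $n = s+2 = 2m+t$.

    The hypotheses give $\ga < 2m$, $\al+\be > m$, and $t > m$.  Thus the degrees
    $d_1, \ldots, d_4$ of the generators are less than $n$, and their sum is $3n$.
    The syzygies of a set of monomials are generated by the relations between pairs,
    whose degrees are those of the least common multiples.  Here these degrees are
    at least $\min\{3m+t,\ \al+\be+2t\} > n$, so $b(n) = 0$.  Now
    Equation~(\ref{e:formula}) gives $\Delta^2 h(s+1) = \Delta^2 h(s+2) = -3$ and
    \[
        \Delta h(s+1) = \sum_{d=0}^{n-1} \bigl(1 - a(d)\bigr)
                      = n - \sum_{\ell=1}^{4} (n - d_\ell) = 0.
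    \]
    Hence $\Delta h(s) = 3$ and $\Delta h(s+2) = -3$, that is,
    $h(s-1) < h(s) = h(s+1) > h(s+2)$.
\end{proof}

%
%
\end{document}
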